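\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Failure of Whitney Extension for Horizontal Maps]{Failure of Higher Order Whitney Extension for Horizontal Maps into Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
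\subjclass{58C25, 53C17, 53D10}
\keywords{Whitney extension theorem; Borel's lemma; finiteness principle; Heisenberg group}

\begin{document}

\begin{abstract}
The $C^\infty$ Whitney extension theorem and the $C^{m,\omega}$ finiteness principle for horizontal curves in the Heisenberg group do not carry over to horizontal maps $\R^k\to\HH^n$, even when $n$ is exponentially larger than $k$. If $n\ge10$ and $k\ge\min\{n,100\log n\}$, we prove that $C^\infty$ Whitney extension fails on every nonempty compact subset of $\R^k$, including a single point, and that there is no finiteness principle for large $m$. If $n\ge 32$ and $k\ge n-5$, there is no finiteness principle for any $m\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Whitney's extension theorem \cite{Whitney} says that derivatives prescribed on a compact set $K\subset\R^k$ come from a $C^m$ or $C^\infty$ function as soon as they are consistent with Taylor's formula. When $K$ is a point and $m=\infty$, this is Borel's lemma. If only values are prescribed, extendability in $C^{m,\omega}$ is decided by the finiteness principle of Brudnyi--Shvartsman and Fefferman \cite{BS,Fef}: it is enough to extend, with a uniform bound, from all subsets of some fixed cardinality.

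These questions have been studied extensively in Carnot groups. For real-valued functions, see \cite{FSS,VP,DIZ}. When the group is the target, the extension has to be horizontal, so it must solve a nonlinear differential equation. For curves in the Heisenberg group there are extension theorems of class $C^1$ \cite{Zim18}, $C^m$ \cite{PSZ19} and $C^{m,\omega}$ \cite{SZ}, and results for data without derivatives \cite{Zim23,DIZ}. Pinamonti, Speight and Zimmerman \cite{PSZ} added a $C^\infty$ extension theorem, and a $C^{m,\omega}$ finiteness principle for compact sets with finitely many isolated points.

The problem behind this line of work concerns domains of any dimension. As recorded in \cite{Zim18}, Haj\l asz posed it in 2013 for $C^1$ horizontal maps $\R^k\to\HH^n$ with $k\le n$. This is exactly the range in which Lipschitz maps extend \cite{Gromov,WY,BF}. One might therefore expect the higher order theorems for curves to hold for $k\le n$, or at least when $n$ is a large multiple of $k$. We show that they fail whenever
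\begin{equation}\label{e-range}
n\ge10\qquad\text{and}\qquad k\ge\min\{n,\,100\log n\}.
\end{equation}
This covers the Legendrian case $k=n\ge10$ and all pairs with $10\le n\le e^{k/100}$.

Our first result (Theorem~\ref{t-smooth}) states that under \eqref{e-range} \emph{every} nonempty compact set $K\subset\R^k$ carries a $C^\infty$ Whitney field which is horizontal to infinite order, but has no $C^\infty$ horizontal extension to any neighborhood of $K$. In particular, Borel's lemma fails for horizontal maps. When $K$ is a point, each finite jet of our field is the jet of a polynomial horizontal map. So the failure cannot be repaired by conditions on the area discrepancy like those in \cite{PSZ19,PSZ}, or by any other conditions on finite jets.

Our second result (Theorem~\ref{t-finite}) disproves the finiteness principle in the same range. We find a compact set, equal to the closure of its interior, and a map on it which passes the $N$-point test in $C^m$ for every $N$ and $m$, but has no horizontal extension of a fixed class $C^{m_0}$. For $k\ge n$ one can take $m_0=13$.

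Our third result (Theorem~\ref{t-two}) shows that the failure already occurs at second order. For $n\ge32$ and $k\ge n-5$, and in a range which is asymptotically $k\ge 3n/8$, there is no finiteness principle in $C^{m,\omega}$ for any $m\ge2$ and any $\omega$.

The obstruction comes from points where the map is not an immersion; such data are allowed in all the theorems for curves. We construct polynomial singularities which no horizontal deformation can remove. Along the singular set, the leading Taylor coefficients of any extension then solve a differential equation of their own, and we arrange for it to be the Cauchy--Riemann equation. The results say nothing about $C^1$ extension, and the numerical constants are not optimized.

Rigidity is known to obstruct $C^1$ extension in other Carnot groups. Juillet and Sigalotti \cite{JS} use the rigid curves of Bryant and Hsu \cite{BH}, and they describe an example of Kozhevnikov in ultrarigid groups. Stability of singular Legendrian maps of corank one was studied by Ishikawa \cite{Ish}. Borel's lemma does hold under analytic constraints that involve no derivatives \cite{Tou}; see \cite{CG} for other constraints. Our notion of rigidity is modeled on the method of trivial negative tangents for Hilbert schemes \cite{IE,Jel}. Legendrian varieties parametrized by monomials appear in \cite{Buc}, and the map in Section~\ref{s-two} is built from the Legendrian spinor variety \cite{LM}.

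Section~\ref{s-prelim} contains the definitions. We construct the singularities in Section~\ref{s-rigid} and derive the Cauchy--Riemann equation in Section~\ref{s-CR}. The three results are proved in Sections~\ref{s-smooth}, \ref{s-finite} and \ref{s-two}.

\section{Preliminaries}\label{s-prelim}

\subsection{The Heisenberg Groups}
On $\R^{2n}$, and also on $\C^{2n}$, let $\sigma((x,y),(x',y'))=\sum_i (y_ix_i'-x_iy_i')$. The Heisenberg group $\HH^n$ is $\R^{2n}\times\R$ with the product
\[
(v,z)*(v',z')=(v+v',\,z+z'+2\sigma(v,v')).
\]
Regularity of maps into $\HH^n$ is understood in the Euclidean sense. A modulus of continuity $\omega$ is continuous, increasing and concave with $\omega(0)=0$. A $C^m$ map is of class $C^{m,\omega}$ if its derivatives of order $m$ have modulus of continuity $C\omega$ for some $C$. Logarithms are natural.

\begin{definition}
A $C^1$ map $F=(f,z)$ from an open subset of $\R^k$ to $\HH^n$ is \emph{horizontal} if $dz=2\sigma(f,df)$. A $C^1$ map $f=(x,y)$ into $\R^{2n}$ is \emph{isotropic} if $\sigma(\partial_if,\partial_jf)=0$ for all $i,j$, that is, if $\sum dy_i\wedge dx_i=0$.
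\end{definition}

If $(f,z)$ is horizontal and $C^2$, then $f$ is isotropic. In the other direction,
\begin{equation}\label{e-lift}
\textstyle\sum y_i\,dx_i=dS\quad\Longrightarrow\quad (x,\,y,\,4S-2x\cdot y)\ \text{is horizontal}.
\end{equation}
Horizontality is preserved by precomposition with smooth maps, by left translations, and by the dilations $(v,z)\mapsto(\eps v,\eps^2z)$.

\subsection{Whitney Fields and Finite Tests}
By Whitney's theorem, a $C^\infty$ Whitney field on a compact set $K\subset\R^k$ is the same thing as the family of all derivatives on $K$ of a smooth map $\gamma$ defined on $\R^k$.

\begin{definition}
The Whitney field of $\gamma=(f,z)\colon\R^k\to\HH^n$ on $K$ is \emph{horizontal} if $dz-2\sigma(f,df)$ vanishes to infinite order on $K$. An \emph{extension} of the field is a smooth map with the same derivatives of all orders as $\gamma$ on $K$.
\end{definition}

\begin{remark}
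In this language, \cite[Theorem 5.1]{PSZ} says that for $k=n=1$ every horizontal Whitney field has a horizontal extension. The statement there has one more hypothesis: for each $m$, an area discrepancy $|A^m(a,b)|$ is at most a constant times a velocity $V^m(a,b)\ge(b-a)^{2m+2}$. This hypothesis is automatic. It holds for a horizontal lift of $f$, by the necessity part of that theorem, and the discrepancies of $\gamma$ and of the lift differ by $\int_a^b(z'-2\sigma(f,f'))=O((b-a)^{2m+2})$.
\end{remark}

\begin{definition}
A map $\gamma\colon K\to\HH^n$ \emph{passes all finite tests} if for all $m,N\in\mathbb N$ there is $M$ with the following property. For each $X\subset K$ with $\#X\le N$ there is a $C^\infty$ horizontal map $\Gamma_X\colon\R^k\to\HH^n$ which equals $\gamma$ on $X$ and whose derivatives of order at most $m$ are bounded by $M$.
\end{definition}

A finiteness principle in $C^{m,\omega}$, with any number of points, would imply that such a map has a horizontal $C^{m,\omega}$ extension.

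\subsection{Raising the Dimensions}
Given a map $\gamma$ from a subset of $\R^k$ to $\HH^n$, we define two maps of one more variable $w$. Let $\gamma^{(1)}(a,w)=\gamma(a)\in\HH^n$, and let $\gamma^{(2)}(a,w)\in\HH^{n+1}$ be $\gamma(a)$ with the additional coordinates $x_{n+1}=w$ and $y_{n+1}=0$. These maps are horizontal if $\gamma$ is. If $\gamma$ passes all finite tests on $K$, they do so on $K\times[-1,1]$. The next lemma therefore carries each of our counterexamples from $(k,n)$ to $(k+1,n)$ and to $(k+1,n+1)$.

\begin{lemma}\label{l-raise}
Let $i\in\{1,2\}$ and $m\ge1$.
\begin{enumerate}
\item Suppose $\gamma$ is smooth near $0$. If the Taylor series of $\gamma^{(i)}$ at $0$ is that of a smooth horizontal map, then so is the Taylor series of $\gamma$.
\item Suppose $0\in K$. If $\gamma^{(i)}|_{K\times[-1,1]}$ has a horizontal extension of class $C^m$, or $C^{m,\omega}$, near $0$, then so does $\gamma|_K$.
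\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1$, restrict to $w=0$. For $i=2$, let $F$ be the given horizontal map. Its coordinate $x_{n+1}$ satisfies $\partial_wx_{n+1}(0)=1$. Near $0$, the zero set of $x_{n+1}$ is thus a graph $w=W(a)$ with the same regularity as $F$. In (1) the function $W$ vanishes to infinite order at $0$, and in (2) it vanishes on $K$. Deleting $x_{n+1}$ and $y_{n+1}$ from $F(a,W(a))$ gives the required map. It is horizontal because $y_{n+1}dx_{n+1}-x_{n+1}dy_{n+1}$ vanishes on the graph.
\end{proof}

\section{Rigid Singularities}\label{s-rigid}

In this section we give an algebraic condition under which a singularity persists, and we find maps satisfying it whose targets have exponentially large dimension.

\subsection{Persistence}

\begin{definition}
A \emph{model of degree $D$} is an isotropic polynomial map $P=(x,y)\colon\R^\ell\to\R^{2r}$ such that, for each $i$, the polynomials $x_i$ and $y_i$ are homogeneous of positive degrees with sum $D$.

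Let $d_1,\dots,d_{2r}$ be the degrees of the components of $P$, and let $\cP$ be the space of polynomial maps $v\colon\R^\ell\to\R^{2r}$ with $\deg v_i\le d_i$. Write $\cP=\cP_0\oplus\cP_-$, where each $v_i$ is homogeneous of degree $d_i$ for $v\in\cP_0$, and has degree less than $d_i$ for $v\in\cP_-$. The model is \emph{rigid} if every $v\in\cP_-$ with $\sigma(v,dP)=0$ is a directional derivative $\partial_\xi P$ with $\xi\in\R^\ell$.
\end{definition}

The maps $\partial_\xi P$ always solve this equation, since $P$ is isotropic. By taking real and imaginary parts of coefficients, rigidity implies the same statement for complex polynomials $v$, with $\xi\in\C^\ell$.

For a sufficiently differentiable map $g$ from a neighborhood of $0\in\R^\ell$ to $\R^{2r}$, let $[g]\in\cP$ have as its $i$th component the Taylor polynomial of $g_i$ of order $d_i$ at $0$. For an affine vector field $A\colon\R^\ell\to\R^\ell$, write $\partial_AP=\sum A_j\partial_jP\in\cP$.

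\begin{lemma}\label{l-persist}
Let $P$ be a model of degree $D$, let $\cE\subset\cP_0$ be a linear subspace containing $P$, and let $\Omega$ be the span of the forms $\sigma(e,de')$ with $e,e'\in\cE$. Assume that
\begin{equation}\label{e-hyp}
v\in\cP,\ \ \sigma(v,dP)\in\Omega\quad\Longrightarrow\quad v=e+\partial_AP\ \text{ with $e\in\cE$ and $A$ affine}.
\end{equation}
Let $f(t,s)$ be a $C^{D+1}$ isotropic map near $0\in\R^\ell\times\R^q$ with $f(t,0)=P(t)+o(|t|^D)$. Then for small $s$ there are affine vector fields $A_s$ and maps $Q_s\in\cE$, of class $C^2$ in $s$, such that
\begin{enumerate}
\item the map $g(t,s)=f(t+A_s(t),s)$ satisfies $[g(\cdot,s)]=Q_s$;
\item the map $(t,s)\mapsto Q_s(t)$ is isotropic;
\item $|A_s|+|Q_s-e|\le C\,|[f(\cdot,s)]-e|$ for all $e\in\cE$, with $C$ independent of $s$ and $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the space of all maps $\partial_AP$ with $A$ affine. Choose a space $\mathfrak a$ of affine vector fields which $A\mapsto\partial_AP$ maps isomorphically onto a complement $\mathcal T'$ of $\cE$ in $\cE+\mathcal T$. Write $\cP=\cE\oplus\mathcal T'\oplus\mathcal R$.

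For $A\in\mathfrak a$, put $\Phi(A,s)=[f(\,\cdot+A(\cdot),s)]$. Since $d_i\le D-1$, the map $\Phi$ is $C^2$, we have $\Phi(0,0)=P$, and the derivative of $\Phi$ in $A$ at $(0,0)$ is $A\mapsto\partial_AP$. The implicit function theorem gives a $C^2$ family $A_s\in\mathfrak a$ with $A_0=0$ and
\[
\Phi(A_s,s)=Q_s+\rho_s,\qquad Q_s\in\cE,\quad\rho_s\in\mathcal R.
\]
Moreover, $|A_s|$ is at most a constant times the norm of the $\mathcal T'$-component of $\Phi(0,s)$. Subtracting $e\in\cE$ does not change that component, so
\begin{equation}\label{e-gauge}
|A_s|+|\Phi(A_s,s)-e|\le C\,|\Phi(0,s)-e|.
\end{equation}

We claim that $\rho_s=0$. The Taylor polynomial of $g(\cdot,s)$ of order $D$ is $C^1$ in $s$. Write it as $T_s=Q_s+\rho_s+H_s$, where the $i$th component of $H_s$ has only terms of degree greater than $d_i$. Then $Q_0=P$ and $\rho_0=H_0=0$. Let $\Pi$ be the linear map which removes from a polynomial one-form in $t$ all terms with coefficients of degree at least $D$, and then reduces modulo $\Omega$. A dot will denote any one partial derivative in $s$, and $d$ the differential in $t$.

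Since $g$ is isotropic, $\sigma(\dot g,dg)=0$, and hence $\Pi\sigma(\dot T,dT)=0$. We also have $\Pi\sigma(\dot Q+\dot H,d(Q+H))=0$, because $\sigma(\dot Q,dQ)\in\Omega$ and the other terms have degree at least $D$. Subtracting,
\[
\Pi\sigma\big(\dot\rho_s,\,d(Q_s+H_s)\big)=-\Pi\sigma(\dot T_s,\,d\rho_s).
\]
By \eqref{e-hyp}, the linear map $v\mapsto\Pi\sigma(v,d(Q_s+H_s))$ is injective on $\mathcal R$ when $s=0$. It is therefore uniformly bounded below for small $s$, which gives $|\dot\rho_s|\le C|\rho_s|$. Gronwall's inequality along rays from $s=0$ proves the claim.

Now (1) holds, and (3) follows from \eqref{e-gauge}. For any two of the variables $(t,s)$, take the terms of lowest possible degree in $t$ in the identity $\sigma(\partial_ig,\partial_jg)=0$. They give $\sigma(\partial_iQ,\partial_jQ)=0$, which is (2).
\end{proof}

\subsection{Construction of Rigid Models}
For $A\subset\{1,\dots,\ell\}$, let $t_A=\prod_{j\in A}t_j$ and let $\one_A\in\R^\ell$ be the indicator vector. We write $\one=(1,\dots,1)$. Inequalities between vectors are coordinatewise.

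\begin{definition}\label{d-adm}
A family of partitions $\{1,\dots,\ell\}=B_i\sqcup C_i\sqcup E_i$, $1\le i\le J$, into nonempty sets with $\#B_i=\#C_i=h$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] any two of the $2J$ sets $B_i,C_i$ have fewer than $h/3$ elements in common;
\item[(b)] any two distinct indices lie in different parts of at least one partition.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p-rigid}
Given an admissible family and an integer $p>\ell$, set
\begin{align*}
x_0&=t_1\cdots t_\ell, & x_i&=t_{C_i}^p, & x_{J+i}&=t_{C_i}^pt_{E_i},\\
y_0&=p\sum_{i=1}^J t_{B_i\cup C_i}^{p-1}, & y_i&=(p-1)\,t_{B_i}^pt_{E_i}, & y_{J+i}&=(1-p)\,t_{B_i}^p
\end{align*}
for $1\le i\le J$. Then $P=(x,y)\colon\R^\ell\to\R^{2(2J+1)}$ is a rigid model of degree $D=2ph+\ell-2h$.
\end{proposition}

\begin{proof}
The degrees add up to $D$ in each pair. The product rule gives
\[
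\sum_{j=0}^{2J} y_j\,dx_j=d\sum_{i=1}^J t_{B_i\cup C_i}^p\,t_{E_i},
\]
so $P$ is a model.

Call the sets $B_i$ and $C_i$ \emph{small}, and put $E(B_i)=E(C_i)=E_i$. By (a), the union of any three small sets has more than $2h$ elements. Also by (a), both $B_j$ and $C_j$ meet $E_i$ whenever $j\ne i$. Apart from $y_0$, the components of $P$ are nonzero multiples of the distinct monomials $t^\alpha$ with $\alpha$ in
\[
\cA=\{\one\}\cup\{\,p\one_A,\ p\one_A+\one_{E(A)}: A\text{ small}\,\}.
\]
For a multi-index $\nu$, let $\cA_\nu=\{\alpha\in\cA:\alpha\le\nu\}$.

\smallskip
\noindent\textbf{Claim:} If $|\nu|<D$, then $\cA_\nu$ is linearly independent.

\begin{proof}[Proof of Claim]
Since $D<p(2h+1)$, at most $2h$ coordinates of $\nu$ are at least $p$. So at most two small sets $A$ satisfy $p\one_A\le\nu$. After an invertible change of coefficients, a linear relation in $\cA_\nu$ takes the form
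\[
a\one+\sum_A\big(b_A\one_A+c_A\one_{E(A)}\big)=0,
\]
summed over these sets. Here $a=0$ unless $\one\le\nu$, and $c_A=0$ unless $\one_{E(A)}\le\nu$. If there is at most one set $A$, evaluating on the three parts of a partition shows that the relation is trivial.

Suppose the two sets are $B_i$ and $C_i$. Then $\one_{E_i}\le\nu$ would force $|\nu|\ge D$. Thus $a=c_{B_i}=c_{C_i}=0$, and the relation is trivial.

Suppose the two sets $A$ and $A'$ come from partitions $i\ne j$. Evaluate the relation at a point of $B_j\cap E_i$ and at a point of $C_j\cap E_i$. This gives $c_A=-a$ and $b_{A'}=0$. In the same way, $c_{A'}=-a$ and $b_A=0$. If $a\ne0$, then $\one_{E_i}+\one_{E_j}=\one$, so $A$ and $A'$ are disjoint. As also $\one\le\nu$, we get $|\nu|\ge D$. Hence $a=0$.
\end{proof}

Now let $v\in\cP_-$ satisfy $\sigma(v,dP)=0$. This equation reads
\begin{equation}\label{e-syz}
u\,dy_0=\sum_{\alpha\in\cA}g_\alpha\,d(t^\alpha),\qquad \deg u<\ell,\quad \deg g_\alpha<D-|\alpha|,
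\end{equation}
where $u$ is the $x_0$-component of $v$ and the $g_\alpha$ are its other components, up to nonzero constant factors. We have
\[
t^\kappa\,d(t^\alpha)=t^{\kappa+\alpha}\sum_j\alpha_j\frac{dt_j}{t_j}.
\]
So \eqref{e-syz} splits into one linear relation among exponent vectors for each value of $\nu=\kappa+\alpha$.

Let $t^\kappa$ be a monomial occurring in $u$, fix $i$, and take $\nu=\kappa+(p-1)\one_{B_i\cup C_i}$. All coordinates of $\kappa$ are less than $p-1$, so $\nu$ determines $B_i\cup C_i$, and hence $i$ and $\kappa$. Thus just one term on the left of \eqref{e-syz} contributes to $\nu$, and
\begin{equation}\label{e-span}
\one_{B_i\cup C_i}\in\operatorname{span}\cA_\nu.
\end{equation}
Since $\nu<p$ on $E_i$, no small set other than $B_i$ and $C_i$ contributes to $\cA_\nu$.

Suppose $\kappa_j=\kappa_{j'}=0$ with $j\ne j'$. By (b), we can choose $i$ so that $j$ and $j'$ lie in different parts. By symmetry, assume $j\in B_i$. Then $\nu_j=p-1$, so $B_i$ does not contribute to $\cA_\nu$. If $j'\in C_i$, it follows that $\cA_\nu\subset\{\one\}$. If $j'\in E_i$, then $\nu_{j'}=0$ and $\cA_\nu\subset\{p\one_{C_i}\}$. Both contradict \eqref{e-span}.

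So $\kappa$ has at most one zero coordinate. As $|\kappa|<\ell$, we conclude that $t^\kappa=\partial_jx_0$ for some $j$. After subtracting a suitable $\partial_\xi P$ from $v$, we may therefore assume $u=0$. The claim then shows that every $g_\alpha$ vanishes.
\end{proof}

\begin{lemma}\label{l-random}
Suppose $n\ge10$ and $n>100\log n$. There is an admissible family with $h=\lfloor7\log n\rfloor$, $\ell=14h$ and $J=\lfloor(n-11)/2\rfloor$. Moreover, $\ell+11\le100\log n$.
\end{lemma}

\begin{proof}
The hypotheses imply $n>600$, so $\ell+11\le98\log n+11\le100\log n$. Identify the index set with $\{1,\dots,h\}\times\mathbb Z_{14}$. Choose $J$ functions $\beta_i\colon\{1,\dots,h\}\to\mathbb Z_{14}$ independently and uniformly at random. Let $B_i$ and $C_i$ be the graphs of $\beta_i$ and $\beta_i+1$.

Two such sets from different partitions meet in $Z$ points, where $Z$ is binomial with parameters $h$ and $1/14$. Since $7\log(4/3)>2$,
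\[
\mathbb P(Z\ge h/3)\le2^{-h}\,\mathbb E(8^Z)=(3/4)^h\le\tfrac43n^{-2}.
\]
There are fewer than $2J^2\le n^2/2$ such pairs, so (a) fails with probability at most $2/3$. Given two distinct indices, exactly one of them lies in $B_i$ with probability at least $2\cdot\frac1{14}\cdot\frac{13}{14}>\frac18$. So (b) fails with probability at most $n^2e^{-J/8}<1/3$.
\end{proof}

\section{A Hidden Cauchy--Riemann Equation}\label{s-CR}

In this section we construct horizontal maps $G_\varphi$ depending on a holomorphic function $\varphi$. We then recover a holomorphic function from any horizontal map which has the same finite jet as some $G_\varphi$ at the origin.

\subsection{A Family of Horizontal Maps}\label{ss-family}
The two partitions
\[
\{1\}\sqcup\{2\}\sqcup\{3,4\},\qquad\{3\}\sqcup\{4\}\sqcup\{1,2\}
\]
form an admissible family. For $p\ge5$, Proposition~\ref{p-rigid} gives a rigid model $P'$ of degree $D=2p+2$, which we regard as a map $\C^4\to\C^{10}$ with variables $\tau_1,\dots,\tau_4$.

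We deform $P'$ using three complex parameters $s,a,b$. Put $\lambda=1+s$ and
\[
\mu_1=\tau_1^p\tau_2^p\tau_3\tau_4,\qquad\mu_2=\tau_1\tau_2\tau_3^p\tau_4^p,\qquad\mu_3=\tau_1\tau_2^p\tau_3\tau_4^p.
\]
Define $P'_{s,a,b}=(x,y)\colon\C^4\to\C^{10}$ by
\begin{gather*}
x_0=\lambda\tau_1\tau_2\tau_3\tau_4,\qquad x_1=\tau_2^p,\qquad x_2=\tau_4^p,\qquad x_3=\tau_2^p\tau_3\tau_4,\qquad x_4=\tau_1\tau_2\tau_4^p,\\
y_0=p\lambda^{p-1}\big((\tau_1\tau_2)^{p-1}+(\tau_3\tau_4)^{p-1}\big)+b(\tau_2\tau_4)^{p-1},\\
y_i=\frac{(p-1)\lambda^p\mu_i+(\lambda b-a/p)\mu_3}{x_i},\qquad
y_{i+2}=\frac{(1-p)\lambda^p\mu_i+(a-\lambda b)\mu_3}{x_{i+2}}\qquad(i=1,2).
\end{gather*}
The denominators divide the numerators. The components are homogeneous polynomials in $\tau$ of the same degrees as those of $P'=P'_{0,0,0}$. Taking logarithmic derivatives of the identities
\[
\lambda^p\mu_i=x_0^p\Big(\frac{x_i}{x_{i+2}}\Big)^{p-1},\qquad \mu_3^p=\frac{(x_3x_4)^p}{x_1x_2},\qquad\lambda=\frac{x_0x_1x_2}{x_3x_4}
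\]
gives, in the variables $(\tau,s)$,
\begin{equation}\label{e-gen}
\sum_j y_j\,dx_j=d\big(\lambda^p(\mu_1+\mu_2)\big)+a\,d\mu_3+b\,\mu_3\,ds.
\end{equation}
The map $(\tau,s)\mapsto x$ is a local biholomorphism at $(\one,0)$, since $x_1,x_2,x_3,x_4,x_0$ determine $\tau_2,\tau_4,\tau_3,\tau_1,s$ in turn. Finally,
\begin{equation}\label{e-read}
x=(1+s,1,1,1,1)\quad\text{and}\quad x_0y_0+y_3-(p+1)x_0^p=a\qquad\text{at }\tau=\one.
\end{equation}
We identify $\C^{10}$ with $\R^{20}$ through $(\re x,\im x;\re y,-\im y)$. The real symplectic form is then $\re\sigma$.

Now fix $(k,n)$ satisfying \eqref{e-range}. There are two cases.
\begin{itemize}
\item If $k<n$, let $P''\colon\R^\ell\to\R^{2(2J+1)}$ be the rigid model given by Lemma~\ref{l-random} and Proposition~\ref{p-rigid} with exponent $\ell+1$. Its degree $D=\ell(2h+1)$ is even. Take $p=D/2-1$ in $P'$, so that $P'$ also has degree $D$. Set $(k_0,n_0)=(\ell+10,\,2J+11)$.
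\item If $k\ge n$, take $p=5$, $D=12$ and $(k_0,n_0)=(10,10)$. In this case $P''$ and its variables are to be omitted below.
\end{itemize}
In both cases $0\le n-n_0\le k-k_0$. By Lemma~\ref{l-raise}, it will be enough to construct counterexamples for $(k_0,n_0)$.

Write points of $\R^{k_0}$ as $(t,s)$, with $t=(\tau,u)\in\C^4\times\R^\ell$ and $s\in\C$. Let $S''(u)$ be a polynomial primitive of $\sum y_j\,dx_j$ for $P''$, and put
\[
P_{s,a,b}(t)=\big(P'_{s,a,b}(\tau),P''(u)\big)\in\R^{2n_0},\qquad
S=\re\big(\lambda^p(\mu_1+\mu_2)+a\mu_3\big)+S''(u).
\]
Let $G(t,s,a,b)\in\HH^{n_0}$ be $P_{s,a,b}(t)$ with the vertical coordinate given by the formula in \eqref{e-lift}. Then $G$ is a real polynomial map. By \eqref{e-gen},
\[
G_\varphi(t,s)=G(t,s,\varphi(s),\varphi'(s))
\]
is horizontal wherever $\varphi$ is holomorphic.

\subsection{Recovering a Holomorphic Function}
The map $P=P_{0,0,0}$ is a real model of degree $D$. Let $\cE\subset\cP_0$ consist of the maps of the form $(e'(\tau),e''(u))$ with $e'$ holomorphic. It contains every $P_{s,a,b}$.

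\begin{lemma}\label{l-product}
The model $P$ and the space $\cE$ satisfy \eqref{e-hyp}.
\end{lemma}

\begin{proof}
Let $v=(v',v'')\in\cP$, and suppose $\re\sigma(v',dP')+\sigma(v'',dP'')\in\Omega$. Comparing coefficients of $d\tau_j$ and $du_j$ gives
\[
\sigma(v',dP')=\sum a_j(\tau)\,d\tau_j,\qquad\sigma(v'',dP'')=\sum b_j(u)\,du_j,
\]
where the $a_j$ are holomorphic and all coefficients are homogeneous of degree $D-1$.

Expand $v'=\sum\bar\tau^\beta u^\kappa v_{\beta\kappa}(\tau)$. For $(\beta,\kappa)\ne0$, the components of $v_{\beta\kappa}$ have lower degree than those of $P'$, and $\sigma(v_{\beta\kappa},dP')=0$. By rigidity, $v_{\beta\kappa}$ is a complex directional derivative of $P'$. For reasons of degree, it vanishes if $|\beta|+|\kappa|\ge2$. The part of $v_{00}$ of lower degree than $P'$ solves the same homogeneous equation, so it is a directional derivative too. Thus $v'=e'(\tau)+\sum A'_j(\tau,u)\,\partial P'/\partial\tau_j$, where $e'$ is holomorphic and homogeneous of the right degrees, and the $A'_j$ are complex-valued real affine functions. Expanding $v''$ in powers of $\tau$ and $\bar\tau$, and using the rigidity of $P''$, gives $v''=e''(u)+\sum A_j''(\tau,u)\,\partial P''/\partial u_j$ in the same way. Taking real parts makes $e''$ and $A''_j$ real. Hence $v=e+\partial_AP$.
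\end{proof}

\begin{proposition}\label{p-CR}
Let $F=(f,z)$ be a $C^{D+1}$ horizontal map from a neighborhood of $0\in\R^{k_0}$ to $\HH^{n_0}$. Suppose $F$ has the same $D$-jet at $0$ as $G_\varphi$, for some holomorphic polynomial $\varphi$ with $\varphi(0)=\varphi'(0)=0$. Then there are a holomorphic function $\psi$ near $0\in\C$ and a constant $C$ such that
\begin{equation}\label{e-CR}
|\psi(s)-a|\le C\,\big|[f(\cdot,s)]-P_{s,a,b}\big|
\end{equation}
for all small $s$ and all $a,b\in\C$.
\end{proposition}

\begin{proof}
Lemmas~\ref{l-persist} and~\ref{l-product} give $Q_s=(Q'_s,Q''_s)\in\cE$. Write $Q'_s(\tau)=(x(\tau,s),y(\tau,s))\in\C^{10}$. This map is $C^2$, and it is holomorphic in $\tau$. Consider the complex two-form
\[
\Theta=\sum_{j=0}^4dy_j\wedge dx_j
\]
in the variables $(\tau,s)$. Lemma~\ref{l-persist}(2), restricted to $u=0$, gives $\re\Theta=0$. By homogeneity, the rotation $\tau\mapsto e^{i\theta}\tau$ pulls $\Theta$ back to $e^{iD\theta}\Theta$. Hence $\re(e^{iD\theta}\Theta)=0$ for every $\theta$, and so $\Theta=0$.

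The hypothesis on the $D$-jet gives $[f(\cdot,s)]-P_{s,\varphi(s),\varphi'(s)}=o(|s|)$. By Lemma~\ref{l-persist}(3), also $Q_s-P_{s,\varphi(s),\varphi'(s)}=o(|s|)$. So $x(\tau,s)$ has the same differential at $(\one,0)$ as the local biholomorphism in Section~\ref{ss-family}. Near that point we can therefore write $y=\Psi(x)$, where $\Psi$ is a $C^2$ map near $(1,1,1,1,1)\in\C^5$. In the coordinates $x$, the part of $\Theta$ of type $(1,1)$ is
\[
\sum_{j,l}\frac{\partial\Psi_j}{\partial\bar x_l}\,d\bar x_l\wedge dx_j.
\]
It vanishes, so $\Psi$ is holomorphic.

Let $x^s=(1+s,1,1,1,1)$ and define
\[
\psi(s)=(1+s)\Psi_0(x^s)+\Psi_3(x^s)-(p+1)(1+s)^p.
\]
Given $a$ and $b$, put $\Delta=|[f(\cdot,s)]-P_{s,a,b}|$ and write $P'_{s,a,b}(\one)=(x^s,y^s)$. By Lemma~\ref{l-persist}(3), this point is within $C\Delta$ of $Q'_s(\one)$, which lies on the graph of $\Psi$. As $\Psi$ is locally Lipschitz, $|\Psi(x^s)-y^s|\le C\Delta$. Now \eqref{e-read} gives \eqref{e-CR}.
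\end{proof}

\section{Failure of $C^\infty$ Whitney Extension}\label{s-smooth}

We can now prove the first main result.

\begin{theorem}\label{t-smooth}
Let $n\ge10$ and $k\ge\min\{n,100\log n\}$. Every nonempty compact set $K\subset\R^k$ carries a horizontal $C^\infty$ Whitney field with values in $\HH^n$ which has no $C^\infty$ horizontal extension to any neighborhood of $K$.

If $K$ is a single point, the field can be chosen so that, for every $m$, its $m$-jet is the $m$-jet of a polynomial horizontal map $\R^k\to\HH^n$.
\end{theorem}

\begin{proof}
Consider Euler's function
\[
\varphi(s)=s^2\int_0^\infty\frac{e^{-r}}{1+rs}\,dr,\qquad\re s\ge0.
\]
It is holomorphic for $\re s>0$. Since $|1+rs|\ge1$, all its derivatives extend continuously to the closed half-plane. Its Taylor series at $0$ is the divergent series $\sum_{j\ge0}(-1)^jj!\,s^{j+2}$. Let $\varphi_m$ denote the partial sums.

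Extend $\varphi$ and $\varphi'$ to smooth functions $a,b\colon\C\to\C$, and set $\gamma(t,s)=G(t,s,a(s),b(s))$. This map is smooth on $\R^{k_0}$ and horizontal on the half-space $\re s>0$. Each of its finite jets at $0$ is a jet of the polynomial horizontal map $G_{\varphi_m}$, once $m$ is large enough.

Suppose a smooth horizontal map $F=(f,z)$ near $0$ has the same Taylor series as $\gamma$. Then Proposition~\ref{p-CR} applies to $F$. With $(a,b)=(a(s),b(s))$, the right side of \eqref{e-CR} is $O(|s|^m)$ for every $m$. The holomorphic function $\psi$ thus has the same Taylor series as $\varphi$, which is impossible.

By Lemma~\ref{l-raise}, there is a smooth map $\gamma\colon\R^k\to\HH^n$ with the same three properties. It is horizontal on an open half-space whose boundary contains $0$; its finite jets at $0$ are jets of polynomial horizontal maps; and its Taylor series at $0$ is not that of a smooth horizontal map. After a translation, $K$ lies in the closed half-space and contains $0$. The Whitney field of $\gamma$ on $K$ is then horizontal, and it has the required properties.
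\end{proof}

In particular, there is a horizontal map on the closed unit ball of $\R^k$, smooth up to the boundary, which has no smooth horizontal extension to any larger ball.

\begin{remark}
For a suitable countable set $K$, extension already fails when $k\ge n\ge5$. By the proof of Lemma~\ref{l-raise}, it is enough to treat $k=n=5$. Let $(P',z)$ be a horizontal lift of the real model $P'\colon\R^4\to\R^{10}$. Choose $\chi\in C^\infty(\R)$ which vanishes to infinite order at $0$ and equals $2^{-j^2}$ near each point $2^{-j}$, $j\ge1$. The map $(P'(t),z(t)+\chi(s))$ defines a horizontal Whitney field on $K=\{0\}\cup\{(0,2^{-j}):j\ge1\}$.

Suppose this field has a horizontal extension near $0$, with projection $f$ to $\R^{10}$. By rigidity, Lemma~\ref{l-persist} applies with $\cE=\cP_0$. It shows that $f=0$ on the curve $s\mapsto(A_s(0),s)$, and that this curve passes through $(0,2^{-j})$ for large $j$. By horizontality, the vertical coordinate is constant on the curve. This contradicts the choice of $\chi$.
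\end{remark}

\section{Failure of the Finiteness Principle}\label{s-finite}

The second main result combines Proposition~\ref{p-CR} with the identity theorem for holomorphic functions.

\begin{theorem}\label{t-finite}
Let $n\ge10$ and $k\ge\min\{n,100\log n\}$. There are an integer $m_0$, a compact set $K\subset\R^k$ equal to the closure of its interior, and a map $\gamma\colon K\to\HH^n$ which passes all finite tests but has no horizontal extension of class $C^{m_0}$. One can take $m_0=13$ if $k\ge n$, and $m_0=O((\log n)^2)$ in general.
\end{theorem}

\begin{proof}
Take $m_0=D+1$. By Lemma~\ref{l-raise}, it suffices to find an example for $(k_0,n_0)$ with no extension near $0$. For $j\ge1$, let $\Delta_j\subset\C$ be the closed disc with center $2^{-j}$ and radius $2^{-j-3}$, and let $\eps_j=2^{-j^2}$. On $\Sigma=\{0\}\cup\bigcup_j\Delta_j$, define $\varphi(0)=0$ and $\varphi=\eps_j$ on $\Delta_j$. Set
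\[
K=\{|t|\le1\}\times\Sigma,\qquad\gamma(t,s)=G(t,s,\varphi(s),0).
\]

We first check the finite tests. Let $s_1,\dots,s_N\in\Sigma$ be the $s$-coordinates of the points of $X\subset K$, and put $w(s)=\prod_l(s-s_l)^2$. Let $L_j$ be the circle with center $2^{-j}$ and radius $2^{-j-2}$. Its distance from $\Sigma$ is at least $2^{-j-3}$. Hermite's interpolation polynomial
\[
\phi_j(s)=\frac1{2\pi i}\int_{L_j}\frac{w(\zeta)-w(s)}{(\zeta-s)\,w(\zeta)}\,d\zeta
\]
has degree less than $2N$, and its coefficients are bounded by $C_N2^{2Nj}$. Away from $L_j$, it differs from the indicator function of the inside of $L_j$ by a holomorphic multiple of $w$. Consequently $\phi=\sum_j\eps_j\phi_j$ is a polynomial whose degree and coefficients are bounded in terms of $N$ alone, and
\[
\phi(s_l)=\varphi(s_l),\qquad\phi'(s_l)=0\qquad(1\le l\le N).
\]
Fix a smooth, compactly supported map $\kappa\colon\R^{k_0}\to\R^{k_0}$ which is the identity near $K$. Then $\Gamma_X=G_\phi\circ\kappa$ is horizontal and equals $\gamma$ on $X$. Its derivatives of order at most $m$ are bounded in terms of $m$ and $N$.

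Now suppose $F$ is a $C^{D+1}$ horizontal map near $0$ which agrees with $\gamma$ on $K$. Near the point $(0,2^{-j})$ it equals $G(t,s,\eps_j,0)$. Letting $j\to\infty$, we see that $F$ has the same $D$-jet at the origin as $G_0$. Apply Proposition~\ref{p-CR}. For large $j$, $s\in\Delta_j$ and $(a,b)=(\eps_j,0)$, the right side of \eqref{e-CR} is zero. So the holomorphic function $\psi$ equals $\eps_j$ on $\Delta_j$ for all large $j$, contrary to the identity theorem.
\end{proof}

\section{Failure at Second Order}\label{s-two}

Lemma~\ref{l-persist} uses $D+1$ derivatives. For the last result we use a different singularity, whose persistence needs only two.

Let $\Lambda^j=\Lambda^j\R^6$, write $e_{ij}=e_i\wedge e_j$, and identify $\Lambda^6$ with $\R$.

\begin{lemma}\label{l-wedge}
\leavevmode
\begin{enumerate}
\item If $\xi\colon\Lambda^2\to\Lambda^3$ is linear and $\xi(b)\wedge c=\xi(c)\wedge b$ for all $b,c$, then $\xi(b)=b\wedge w$ for some $w\in\Lambda^1$.
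\item If $\theta\colon\Lambda^2\to\Lambda^1$ is linear and $\theta(b)\wedge c=\theta(c)\wedge b$ for all $b,c$, then $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $c$ we have $\xi(e_{ij})\wedge c\wedge e_i=\xi(c)\wedge e_{ij}\wedge e_i=0$. Hence $\xi(e_{ij})\wedge e_i=0$, and likewise $\xi(e_{ij})\wedge e_j=0$. The same argument applies to $\theta$. It shows that $\theta(e_{ij})$ is a multiple of both $e_i$ and $e_j$, which proves (2).

For $\xi$ it gives $\xi(e_{ij})=e_{ij}\wedge\sum_{l\ne i,j}w^l_{ij}e_l$, with $w^l_{ij}=w^l_{ji}$. The hypothesis then shows that $w^l_{ij}=w^l_{i'j'}$ whenever $i,j,i',j',l$ are distinct. The disjointness graph on two-element subsets of a five-element set is the Petersen graph, which is connected. So $w_{ij}^l$ depends only on $l$, which proves (1).
\end{proof}

Fix $L\ge1$. Write elements of $(\Lambda^1\oplus\Lambda^3\oplus\Lambda^5)^L$ as $v=(v_1,v_3,v_5)$ with $v_j\in(\Lambda^j)^L$. The form
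\[
\sigma(v,v')=v_1\wedge v_5'-v_3\wedge v_3'+v_5\wedge v_1',
\]
summed over the $L$ factors, is symplectic. We may therefore identify this space with $(\R^{32L},\sigma)$. For $\beta\in\Lambda^2$ we have $\sigma(\beta\wedge v,v')+\sigma(v,\beta\wedge v')=0$, so multiplication by $e^\beta$ preserves $\sigma$. On $(\Lambda^1)^L\times\Lambda^2=\R^{6L+15}$, define
\[
f^0(w,\beta)=e^\beta\wedge w=\big(w,\ \beta\wedge w,\ \tfrac12\beta\wedge\beta\wedge w\big).
\]
Since $\sigma(f^0,df^0(a,b))=\sigma(w,a+b\wedge w)=0$, the map $\Gamma^0=(f^0,0)$ into $\HH^{16L}$ is horizontal. It sends the subspace $w=0$ to the origin. For $r>0$, let $B=[-r,r]^{6L+15}$ and $q^\pm=(0,\pm\frac r2e_{12})$.

\begin{lemma}\label{l-C2}
There are $r,\eta>0$ with the following property. Suppose $(f,z)$ is a $C^2$ horizontal map on $B$ with $\|f-f^0\|_{C^2(B)}<\eta$, and $f=f^0$ near $q^+$ and $q^-$. Then $z(q^+)=z(q^-)$.
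\end{lemma}

\begin{proof}
We take $r$ small, and then $\eta$ much smaller than $r$. Constants depend only on $L$. The map $(w,\beta)\mapsto(f_1(w,\beta),\beta)$ is $C^2$ close to the identity and equals the identity near $q^\pm$. Composing with its inverse, we may assume that $f_1=w$ and that $f$ is within $C\eta$ of $f^0$ in $C^2(\frac34B)$.

Below, $a\in(\Lambda^1)^L$ and $b,c\in\Lambda^2$ are unit vectors. At each point, let $\xi$ be the linear map $b\mapsto\partial_bf_3$. The identity $\sigma(\partial_bf,\partial_af)=0$ reads
\begin{equation}\label{e-iso}
\partial_bf_5\wedge a=\xi(b)\wedge\partial_af_3,
\end{equation}
summed over the factors. Differentiate it in the direction $c$ and antisymmetrize in $b$ and $c$. This gives $\xi(b)\wedge\partial_c\partial_af_3=\xi(c)\wedge\partial_b\partial_af_3$. Since
\begin{equation}\label{e-second}
\partial_b\partial_af_3=b\wedge a+O(\eta),
\end{equation}
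we obtain $|\xi(b)\wedge c-\xi(c)\wedge b|\le C\eta|\xi|$.

Let $\iota(w)$ be the map $b\mapsto b\wedge w$, and fix a linear left inverse $\pi$ of $\iota$. By Lemma~\ref{l-wedge}(1), applied in each factor, $|\xi-\iota\pi\xi|\le C\eta|\xi|$. Hence $\xi=0$ wherever $\pi\xi=0$. For $f^0$ we have $\pi\xi=w$, so for $f$ the function $\pi\xi$ is within $C\eta$ of $w$ in $C^1$. Its zero set in $\frac34B$ is therefore a $C^1$ graph $w=W(\beta)$ over the whole cube of $\beta$ variables.

Differentiate $\partial_bf_3(W(\beta),\beta)=0$ in the direction $c$ and antisymmetrize again. By \eqref{e-second}, the map $\theta=dW$ satisfies $|b\wedge\theta(c)-c\wedge\theta(b)|\le C\eta|\theta|$. Lemma~\ref{l-wedge}(2) gives $\theta=0$. So $W$ is constant, and $W=0$ because $f=f^0$ near $q^-$. By \eqref{e-iso}, all derivatives $\partial_bf$ vanish on $w=0$. Thus $f$ is constant on the segment from $q^-$ to $q^+$, and by horizontality so is $z$.
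\end{proof}

\begin{theorem}\label{t-two}
Let $n\ge32$ and $k\ge n+15-10\lfloor n/16\rfloor$, and let $\omega$ be a modulus of continuity. There are a compact set $K\subset\R^k$ equal to the closure of its interior and a map $\gamma\colon K\to\HH^n$ which passes all finite tests but has no horizontal extension of class $C^{2,\omega}$ near $0\in K$. In particular, there is no finiteness principle in $C^{m,\omega}$ for any $m\ge2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-raise}, we may assume $(k,n)=(6L+15,16L)$. Take $r$ and $\eta$ from Lemma~\ref{l-C2}. Let $\eps_j=2^{-j^2}$, and choose $0<\rho_j<r$ with $\rho_j\to0$ and $\omega(\rho_j)/\eps_j\to0$.

\smallskip
\emph{Construction of the pieces.} Choose a smooth function on $\HH^n$ which equals $1$ near the origin and has compact support in $\{|v_1|<\rho_j\}$. Consider the contact vector field with this Hamiltonian, for the contact form $dz-2\sigma(v,dv)$ \cite[Section 2.3]{Geiges}. Its flow preserves horizontality, and the field equals $\partial_z$ near the origin. Flowing for a short time gives a diffeomorphism $\Phi_j$ which is the identity where $|v_1|\ge\rho_j$, is a nontrivial vertical translation near the origin, and satisfies $\|\Phi_j-\mathrm{id}\|_{C^j}\le1$. Put
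\[
K_j=\{(w,\beta)\in B:\ |w|\ge\rho_j\ \text{ or }\ |\beta_{12}|\ge r/4\}.
\]
Define $\gamma_j$ on $K_j$ to be $\Gamma^0$ where $\beta_{12}\le0$, and $\Phi_j\circ\Gamma^0$ where $\beta_{12}\ge0$. The two formulas agree on $K_j\cap\{|\beta_{12}|<r/4\}$.

Fix a point $q^*=(w^*,0)$ with $|w^*|=r$, and let $X\subset K_j$ have at most $N$ points. There is an open interval in $(-r/4,r/4)$ of length $r/(2N+2)$ which contains no $\beta_{12}$-coordinate of a point of $X$. Let $c$ be its midpoint. Choose a smooth cutoff $\chi$ which equals $1$ on $X$ and vanishes near $\{\beta_{12}=c\}$ and outside $\frac32B$, with derivatives bounded in terms of their order and $N$. Let $\kappa(q)=q^*+\chi(q)(q-q^*)$. The map equal to $\Gamma^0\circ\kappa$ for $\beta_{12}\le c$, and to $\Phi_j\circ\Gamma^0\circ\kappa$ for $\beta_{12}\ge c$, is smooth and horizontal. It equals $\gamma_j$ on $X$ and equals $\Gamma^0(q^*)$ outside $\frac32B$. Its $C^m$ norm is bounded by a constant $C_{m,N}$ independent of $j$ and $X$.

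\smallskip
\emph{Assembling the pieces.} Let $S_j(q)=2^{-j}(q+10r\one)$. The cubes $S_j(2B)$ are disjoint and converge to $0$. Let $T_j\colon\HH^n\to\HH^n$ be left translation by $\Gamma^0(q^*)^{-1}$, followed by dilation by $\eps_j$. Define
\[
K=\{0\}\cup\bigcup_{j\ge1}S_j(K_j),\qquad\gamma(0)=0,\qquad\gamma=T_j\circ\gamma_j\circ S_j^{-1}\ \text{ on }S_j(K_j).
\]
Given at most $N$ points of $K$, transport the above interpolating maps to the cubes $S_j(2B)$ containing those points, and extend by $0$. The result is smooth and horizontal, with $C^m$ norm at most $C'_{m,N}\sup_j2^{jm}\eps_j$. So $\gamma$ passes all finite tests.

\smallskip
\emph{There is no extension.} Suppose $F$ is a horizontal $C^{2,\omega}$ extension of $\gamma$ near $0$. For large $j$, the map $(f^j,z^j)=T_j^{-1}\circ F\circ S_j$ is a horizontal extension of $\gamma_j$ to $B$. The second derivatives of $f^j$ have modulus of continuity $C\omega/\eps_j$. We have $f^j=f^0$ on $B\cap\{|w|\ge\rho_j\}$, and every point of $B$ is within $\rho_j$ of this set. Hence
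\[
\|f^j-f^0\|_{C^2(B)}\le C\big(\omega(\rho_j)/\eps_j+\rho_j\big)<\eta
\]
for large $j$. Also $f^j=f^0$ near $q^\pm$, so Lemma~\ref{l-C2} gives $z^j(q^+)=z^j(q^-)$. But $\gamma_j(q^-)=0$, while $\gamma_j(q^+)=\Phi_j(0)$ has nonzero vertical coordinate. This is a contradiction.
\end{proof}

\end{document}
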